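# Weyl semimetals with strong smooth disorder: Exact asymptotics of the conductivity in the self-consistent Born approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Weyl node at charge neutrality in a random potential of amplitude $U$ and correlation length $\xi$. We use the self-consistent Born approximation (SCBA) with the full momentum dependence of the self-energy and of the current vertex. The dc conductivity of this model was predicted to saturate at large $\beta=(U\xi/v)^2$, while numerical solutions suggested a roughly linear growth. We prove that $\sigma\simeq c_\alpha(e^2/h\xi)\beta^{(1+\alpha)/2}$ if the normalized correlator behaves as $1-(r/\xi)^\alpha$ at short distances, $0<\alpha\le2$. The constant $c_\alpha$ depends only on $\alpha$ and is given by an explicit variational principle. For a Gaussian correlator, $\sigma\propto\beta^{3/2}$ with $0.0288<c_2<0.0293$. For screened Coulomb impurities, the conductivity tends to a value independent of the fine-structure constant. We also prove that the momentum-dependent SCBA has a single sharp semimetal–metal threshold.

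## I. Introduction

At a Weyl point, disorder both scatters the carriers and creates the states that carry the current. Mean-field theory [1] and the renormalization group [2] predict that a semimetal gives way to a diffusive metal at a critical disorder strength. Rare regions round off the singularity in the density of states [3]. The standard tool for following transport through all regimes is the SCBA. It is not controlled for a single fermion flavor, but its diagrams are those that survive in Wegner's model with infinitely many orbitals [4].

Klier, Gornyi, and Mirlin [5] solved the SCBA for pointlike impurities with a hard energy cutoff $\Lambda$. They found that vertex corrections make the dc conductivity saturate at $5e^2\Lambda/36\pi^3v$. They also noted that very strong disorder is physically meaningful for a smooth potential, and carried the saturation over to that case by the substitution $\Lambda\to v/\xi$.

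The transport equations for smooth disorder have been solved numerically by Ominato and Koshino. For Gaussian impurities they found a threshold, which they conjectured to exist whenever the Fourier transform of the potential is finite at zero momentum. Above it they found a conductivity growing nearly in proportion to the disorder strength [6]. For Coulomb impurities they found a conductivity almost independent of the fine-structure constant [7]. Direct simulations also show growth [8]. Pesin, Mishchenko, and Levchenko [9] obtained the SCBA Green function with $1/\xi$ set to zero, but the current ladder diverges in that limit. To our knowledge, the asymptotic law for the SCBA conductivity has not been determined.

In this paper we prove that

$$
\sigma\simeq c_\alpha\,\frac{e^2}{h\xi}\,\beta^{(1+\alpha)/2},\qquad \beta=\Big(\frac{U\xi}{v}\Big)^2\to\infty . \tag{1}
$$

Thus the saturation is a property of the hard-cutoff model and does not extend to smooth disorder. The difficulty is that the ladder operator is not symmetric and becomes singular on an infinite-dimensional space as $\beta\to\infty$. We control it by an exact positivity identity, uniformly in the infinitesimal broadening.

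Section II defines the model and describes the self-energy. Section III derives Eq. (1) and bounds the constants, and Sec. IV summarizes. The estimates are proved in the Appendices. We set $\hbar=1$, and $c,C$ denote positive constants that depend only on the shape of the correlator.

## II. Smooth disorder in SCBA

We consider one node, $H=v\boldsymbol\sigma\cdot\mathbf p+V(\mathbf r)$, with

$$
\langle V(\mathbf r)V(0)\rangle=U^2F(r/\xi),\qquad F(r)=\int w(q)e^{i\mathbf q\cdot\mathbf r}d^3q . \tag{2}
$$

We make two assumptions.

1. $F\ge0$, and $w$ is a strictly positive, radially nonincreasing $C^1$ probability density with $w+|\nabla w|\le C(1+q)^{-3-\gamma}$ for some $\gamma>0$.
2. Either $\int q^2w\,d^3q=6$, and then we put $\alpha=2$; or $q^{3+\alpha}w(q)\to\kappa_\alpha$ as $q\to\infty$, where $0<\alpha<2$ and $\kappa_\alpha^{-1}=\int(1-\cos q_x)q^{-3-\alpha}d^3q$.

The normalizations only fix $\xi$, so that $1-F(r)\simeq r^\alpha$. Gaussian impurities give $F=e^{-r^2}$ and $\alpha=2$. Screened Coulomb impurities give $F=e^{-r}$, $w=\pi^{-2}(1+q^2)^{-2}$, and $\alpha=1$.

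We measure energy in units of $U$ and momentum in units of $U/v$, and put $\delta=\beta^{-1/2}$. An impurity line acts as the convolution $P$ with $w_\delta(q)=\delta^{-3}w(q/\delta)$. In real space $P$ is multiplication by $F(\delta r)$, so $0\le P\le1$ on $L^2$. The SCBA equation is

$$
G(\mathbf p)=[z-\boldsymbol\sigma\cdot\mathbf p-PG(\mathbf p)]^{-1}. \tag{3}
$$

The retarded solution is constructed in the usual way (cf. Ref. [10]). Iterating Eq. (3) from $G=0$ preserves analyticity, $\operatorname{Im}G\le0$, and $\|G\|\le1/\operatorname{Im}z$. The iteration contracts for $\operatorname{Im}z>1$, so by Vitali's theorem it converges for all $\operatorname{Im}z>0$.

At the Weyl point, $z=i\eta$ with $0<\eta\le1$, the iteration preserves the form $G=-ia-\boldsymbol\sigma\cdot\mathbf b$. Here $a>0$ is a radial function and $\mathbf b$ is a radial function times $\mathbf n=\mathbf p/p$. For the four-vector $g=(a,\mathbf b)$, Eq. (3) reads

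$$
g=\frac ND,\qquad N=(\Gamma,\mathbf K)=(\eta+Pa,\ \mathbf p-P\mathbf b),\qquad D=|N|^2=|g|^{-2}. \tag{4}
$$

The first component, $(D-P)a=\eta$, is the Ward identity. For any scalar or vector function $Z=af$ with $\|Z\|_D^2\equiv\int D|Z|^2<\infty$, it gives the ground-state representation (cf. Ref. [11])

$$
E(Z)\equiv\langle Z,(D-P)Z\rangle=\frac12\iint w_\delta(\mathbf p-\mathbf p')\,aa'\,|f-f'|^2+\eta\int a|f|^2\ \ge0 . \tag{5}
$$

Primes denote values at $\mathbf p'$. The density of states is the $\eta\to0$ limit of

$$
\rho_\eta=\frac{U^2}{4\pi^4v^3}\int\Big(a-\frac\eta D\Big)d^3p=\frac{U^2}{4\pi^4v^3}\int\frac{Pa}{D}\,d^3p , \tag{6}
$$

where the nonintegrable tail produced by the regulator has been removed. Appendix A proves the following two statements.

**Theorem 1 (threshold).** *There is $\beta_c\in(0,\infty)$ such that $\lim_{\eta\to0}\rho_\eta=0$ for $\beta<\beta_c$ and $\liminf_{\eta\to0}\rho_\eta>0$ for $\beta>\beta_c$.*

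This confirms the conjecture of Ref. [6] for our class of correlators.

For $\delta=\eta=0$, Eq. (3) is algebraic. Its retarded solution $g_0$ is [9]

$$
\begin{aligned}
&a_0=\sqrt{1-p^2/4}, &&\mathbf b_0=\mathbf p/2, &&p\le2,\\
&a_0=0, &&\mathbf b_0=\big(p/2-\sqrt{p^2/4-1}\big)\mathbf n, &&p>2 .
\end{aligned}\tag{7}
$$

**Proposition 2 (strong disorder).** *There is $p_0>0$ such that, for small $\delta$ and all $0<\eta\le1$,*

$$
|Pg|\le C,\qquad c(1+p^2)\le D\le C(1+p^2),\qquad a\ge c\ \text{ for }p\le p_0 . \tag{8}
$$

*As $\delta,\eta\to0$ at any relative rate, $g\to g_0$ locally in measure. For $\alpha=2$ the convergence is locally uniform on $p>0$.*

In particular, $\rho_\eta\simeq U^2/2\pi^2v^3$, the value found at $\delta=0$ in Ref. [9]. The spectral weight fills the ball $\mathbb B=\{p<2\}$, whose physical radius $2U/v$ is much larger than $1/\xi$. The correlation length limits the momentum *transfer* and not the momentum, which is why it cannot be replaced by a cutoff.

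## III. Conductivity within SCBA

The dressed retarded–advanced current vertex, with its two Green functions attached, has the form $\boldsymbol\sigma\cdot\mathbf X$. It obeys $\boldsymbol\sigma\cdot\mathbf X=G(\sigma_x+\boldsymbol\sigma\cdot P\mathbf X)G^\dagger$. Multiplying out the Pauli matrices gives

$$
L\mathbf X\equiv(DR-P)\mathbf X=\hat{\mathbf x}, \tag{9}
$$

$$
DR\,\mathbf X=(\Gamma^2-K^2)\mathbf X+2(\mathbf K\cdot\mathbf X)\mathbf K-2\Gamma\,\mathbf K\times\mathbf X . \tag{10}
$$

The matrix $R$ is a rotation about $\mathbf n$ through an angle of magnitude $2\arctan(K/\Gamma)$.

We have $Pa/D=(1-\eta/\Gamma)a$ and $1/D\le a/\eta$. Hence for $\eta>0$ both the retarded–advanced and the retarded–retarded ladders are contractions in the norm $\sup|\cdot|/a$. Differentiating Eq. (3) shows that the second one sums to $\partial G/\partial p_x$. The zero-temperature Kubo formula is therefore

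$$
\sigma=\frac{e^2U}{8\pi^4v}\,I,\qquad I=\lim_{M\to\infty}\int_{p<M}\Big(X_x+\frac{\partial b_x}{\partial p_x}\Big)d^3p . \tag{11}
$$

To state the result, define for vector fields on $\mathbb B$

$$
\mathcal E_2(\mathbf f)=\int a_0^2|\nabla\mathbf f|^2,\qquad
\mathcal E_\alpha(\mathbf f)=\frac{\kappa_\alpha}2\iint a_0a_0'\frac{|\mathbf f-\mathbf f'|^2}{|\mathbf p-\mathbf p'|^{3+\alpha}}\quad(\alpha<2), \tag{12}
$$

and put $\mathcal E=\mathcal E_\alpha+\lambda\int a_0|\mathbf f|^2$. Let $\mathcal H$ be the Hilbert space of fields $\mathbf f\parallel\mathbf n$ with squared norm $\|a_0\mathbf f\|_2^2+\mathcal E(\mathbf f)<\infty$.

**Theorem 3.** *Let $\delta\to0$ and $\eta/\delta^\alpha\to\lambda\in[0,\infty)$. Then*

$$
\frac{\sigma}{(e^2/h\xi)\,\beta^{(1+\alpha)/2}}\ \to\ c_\alpha(\lambda)=\frac1{4\pi^3}\max_{\mathbf f\in\mathcal H}\Big[2\int a_0f_x-\mathcal E(\mathbf f)\Big], \tag{13}
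$$

*and $0<c_\alpha(\lambda)<\infty$.*

No lower bound on $\eta$ is required. Both $\liminf_{\eta\to0}\sigma$ and $\limsup_{\eta\to0}\sigma$, taken at fixed disorder, therefore obey Eq. (1) with $c_\alpha=c_\alpha(0)$.

### A. Positivity of the ladder

The form $\langle\mathbf Z,L\mathbf Z\rangle$ has no definite sign. It becomes positive when the left vector is rotated. Put $\mathbf Z^\pm=(\mathbf Z\pm R\mathbf Z)/2$. Since $R$ is orthogonal and $P$ is symmetric,

$$
Q(\mathbf Z)\equiv\langle R\mathbf Z,L\mathbf Z\rangle=\langle\mathbf Z^+,(D-P)\mathbf Z^+\rangle+\langle\mathbf Z^-,(D+P)\mathbf Z^-\rangle . \tag{14}
$$

Both terms are nonnegative, by Eq. (5) and $P\ge0$. Equation (10) gives $D|\mathbf Z^-|^2=|\mathbf K\times\mathbf Z|^2$. Together with $E(\mathbf Z)\le2E(\mathbf Z^+)+2E(\mathbf Z^-)$, this yields

$$
E(\mathbf Z)\le2Q(\mathbf Z),\qquad\|\mathbf K\times\mathbf Z\|_2^2\le Q(\mathbf Z). \tag{15}
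$$

The operators $D$, $R^{\pm1}$, and $P$ preserve fields of the form

$$
z_0(p)\,\hat{\mathbf x}+z_1(p)\,\mathbf n\times\hat{\mathbf x}+z_2(p)\,(n_x\mathbf n-\hat{\mathbf x}/3), \tag{16}
$$

so $\mathbf X$ has this form. For such fields and small $\delta,\eta$, Appendix B.2 deduces from Eq. (15) that

$$
Q(\mathbf Z)\ge c\,\delta^\alpha\|\mathbf Z\|_D^2 . \tag{17}
$$

### B. Strong disorder

We now prove Theorem 3. First we subtract the free ultraviolet tail $\mathbf X_\infty=\chi(p)(2n_x\mathbf n-\hat{\mathbf x})/p^2$. Here $\chi$ is smooth, vanishes for $p\le3$, and equals one for $p\ge4$. The field $\mathbf Z=\mathbf X-\mathbf X_\infty$ has the form (16) and solves $L\mathbf Z=\mathbf s\equiv\hat{\mathbf x}-L\mathbf X_\infty$. Appendix B.1 shows that $\|\mathbf Z\|_D<\infty$ and, for large $M$,

$$
\int\frac{|\mathbf s|^2}D\le C,\qquad I=\int Z_x+O(1),\qquad\int_{p>M}|Z_x|\le C+\frac{C\|\mathbf Z\|_2}{\sqrt M}. \tag{18}
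$$

Thus $Q(\mathbf Z)=\langle R\mathbf Z,\mathbf s\rangle\le C\|\mathbf Z\|_D$. By Eqs. (15) and (17), the field $\mathbf Y=\delta^\alpha\mathbf Z$ satisfies

$$
\|\mathbf Y\|_D\le C,\qquad\delta^{-\alpha}E(\mathbf Y)\le C . \tag{19}
$$

Pass to a subsequence along which $g\to g_0$ almost everywhere and $\mathbf Y\to\mathbf Y_0$ weakly in $L^2$. Equation (18) then gives $\delta^\alpha I\to\int Y_{0,x}$.

Testing $L\mathbf Y=\delta^\alpha\mathbf s$ against smooth, compactly supported fields gives $D_0R_0\mathbf Y_0=\mathbf Y_0$. Outside $\mathbb B$ we have $D_0>1$, so $\mathbf Y_0=0$ there. Inside, $D_0=1$ and $R_0$ is a nontrivial rotation for $p>0$. Hence $\mathbf Y_0=a_0\mathbf f$ with $\mathbf f\parallel\mathbf n$.

Call $\boldsymbol\phi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ a test field if $\boldsymbol\phi\parallel\mathbf n$. A test field is fixed by $R$, so

$$
\delta^{-\alpha}E(a\boldsymbol\phi,\mathbf Y)=\langle a\boldsymbol\phi,L\mathbf Z\rangle=\langle a\boldsymbol\phi,\mathbf s\rangle\to\int a_0\phi_x .
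$$

The last step uses that $\mathbf X_\infty$ vanishes on $\mathbb B$. Appendix B.3 shows that $\mathbf f\in\mathcal H$, that the left side tends to $\mathcal E(\boldsymbol\phi,\mathbf f)$, and that test fields are dense in $\mathcal H$. Therefore

$$
\mathcal E(\boldsymbol\phi,\mathbf f)=\int a_0\phi_x\qquad\text{for all }\boldsymbol\phi\in\mathcal H . \tag{20}
$$

It follows that $2\int a_0\phi_x-\mathcal E(\boldsymbol\phi)=\mathcal E(\mathbf f)-\mathcal E(\mathbf f-\boldsymbol\phi)$. The maximum in Eq. (13) is thus attained at $\mathbf f$ and equals

$$
\mathcal E(\mathbf f)=\int a_0f_x=\lim\delta^\alpha I .
$$

It is positive because the right side of Eq. (20) is not identically zero. It does not depend on the subsequence. Inserting it in Eq. (11) proves the theorem. ∎

Equation (20) describes diffusion in momentum space for $\alpha=2$ and Lévy flights for $\alpha<2$, weighted by the semicircle $a_0$.

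### C. Gaussian impurities

By Eq. (16), the maximizer has the form $\mathbf f=u(y)\,n_x\mathbf n$ with $y=p/2$. For $\alpha=2$, the angular integration gives

$$
c_2=\frac{32J}{3\pi^2},\qquad J=\sup_u\frac{\big(\int_0^1y^2\sqrt{1-y^2}\,u\,dy\big)^2}{\int_0^1(1-y^2)\,[y^2(\partial_yu)^2+4u^2]\,dy}. \tag{21}
$$

The trial function $u=y$ gives $J\ge2/75$.

For an upper bound, take $\Phi=t\,y^2(1-y^2)^{3/2}$ and add $\int_0^1\partial_y(\Phi u)\,dy=0$ to the integral in the numerator. The Cauchy–Schwarz inequality gives

$$
J\le\frac14\int_0^1[y^2+t(2y-5y^3)]^2dy+t^2\int_0^1y^2(1-y^2)^2dy=\frac1{20}-\frac t6+\frac{127t^2}{420}.
$$

At $t=35/127$ this equals $103/3810$. Hence

$$
\sigma\simeq c_2\,\frac{e^2}h\,\frac{U^3\xi^2}{v^3},\qquad0.0288<c_2<0.0293 . \tag{22}
$$

The same constant applies to every correlator in our class with $\alpha=2$.

### D. Coulomb impurities

For $\alpha=1$ we rescale $\mathbb B$ to the unit ball and use a result of Dyda, Kuznetsov, and Kwaśnicki [12]. The operator $\mathcal Af=(-\Delta)^{1/2}(a_0f)$ is diagonal in the orthogonal basis of $L^2(a_0\,d^3y)$ formed by solid harmonics of degree $l$ times the Jacobi polynomials $P_k^{(1/2,\,l+1/2)}(2y^2-1)$. For $l=0$ its eigenvalues are $2(k+1)$. For $l=2$ they form the increasing sequence

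$$
\frac{2(k+1)(k+2)(k+3)}{(k+3/2)(k+5/2)}=\frac{16}5,\ \frac{192}{35},\ \dots
$$

Let an overbar denote the normalized average with weight $a_0$, so that $\overline{y^2}=1/2$ and $\overline{y^4}=5/16$. Since $\mathcal A1=2$, Eq. (13) becomes

$$
\pi c_1=\max_{\mathbf f\parallel\mathbf n}\big[\,2\overline{f_x}-\overline{\mathbf f\cdot(\mathcal A-2)\mathbf f}\,\big].
$$

For $\mathbf f=y^2n_x\mathbf n$ we have $\overline{f_x}=1/6$, and the quadratic term is $1/72+1/12=7/72$. Optimizing the amplitude gives $\pi c_1\ge2/7$.

Conversely, $\mathbf f\parallel\mathbf n$ implies $f_x=\mathbf f\cdot\frac32(n_x\mathbf n-\hat{\mathbf x}/3)$. The second factor has $l=2$ and mean square $1/2$, of which the fraction $(\overline{y^2})^2/\overline{y^4}=4/5$ lies in the lowest mode. Dropping the constraint gives $\pi c_1\le\frac12\big(\frac45\cdot\frac56+\frac15\cdot\frac{35}{122}\big)$. Thus

$$
\frac2{7\pi}\le c_1\le\frac{265}{732\pi}. \tag{23}
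$$

Now take $N_W$ nodes, impurity density $n_i$, and effective fine-structure constant $\alpha_f$. With Thomas–Fermi screening [7, 9],

$$
U^2=2\pi n_i\alpha_f^2v^2\xi,\qquad\xi^{-2}=4\pi\alpha_fvN_W\rho .
$$

By Theorem 1 and Appendix A.1, $v\xi^2\rho$ is bounded when $\beta$ is bounded. Therefore $\alpha_f\to0$ forces $\beta\to\infty$. Inserting $\rho\simeq U^2/2\pi^2v^3$ gives $\beta\simeq\pi/(2\alpha_fN_W)$ and $1/\xi\simeq\alpha_f(4N_Wn_i)^{1/3}$. The coupling cancels in the total conductivity:

$$
\sigma_{\rm tot}\to\frac{\pi c_1}2\,\frac{e^2}h\,(4N_Wn_i)^{1/3},\qquad\alpha_f\to0 . \tag{24}
$$

This lies between $0.22$ and $0.29$ in units of $(e^2/h)(N_Wn_i)^{1/3}$. It accounts for the near independence of $\alpha_f$ observed numerically in Ref. [7].

## IV. Summary

We have determined the strong-disorder SCBA conductivity of a Weyl node with smooth disorder, with no cutoff and no ansatz for the vertex. It grows as $\beta^{(1+\alpha)/2}$ and does not saturate for any correlator in our class.

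The exponent has two sources. The spectral weight spreads over momenta of order $U/v$, which gives a factor $\beta^{1/2}$. Small-angle scattering makes the transport rate, of order $U\beta^{-\alpha/2}$, much smaller than the level width $U$, which gives the remaining factor. Both effects are absent from the hard-cutoff model of Ref. [5], where the phase space is fixed and every collision randomizes the momentum.

The theorems concern the SCBA at zero temperature and chemical potential. They do not control crossing diagrams, which matter for a single flavor. For example, semiclassical estimates for Coulomb impurities [9, 13] contain a factor $1/\ln(1/\alpha_f)$ that is absent from Eq. (24).

## Appendix A: Analysis of the self-energy

### 1. Uniform bounds

The passage from the Ward identity to $L^2$ bounds, and then to pointwise bounds, follows the strategy used for quadratic vector equations in Ref. [14].

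Apply Eq. (5) to $Z=1_B/D$, where $B$ is any ball of radius $\delta$. Since $w_\delta\ge c\delta^{-3}$ for pairs of points in $B$, we get $\int_B|g|^2\ge c\delta^{-3}(\int_B|g|^2)^2$. Together with the decay of $w$ and $\nabla w$, this gives, for all $\delta$ and $\eta$,

$$
\int_B|g|^2\le C\delta^3,\qquad|Pg|\le C,\qquad|\nabla Pg|\le C/\delta . \tag{A1}
$$

Thus $\Gamma\le C$ and $\big||N|-p\big|\le C$. At large $p$ we have $a\le C/p^2$, so $\|a\|_2$ is bounded uniformly in $\eta$ for bounded $\delta$. The region $p>M$ therefore contributes $O(M^{-1/2})$ to the integral in Eq. (6).

Let $\delta\le1$ and $p\ge\delta$, and suppose $t=|N(\mathbf p)|\le1$. The function $|N|$ is radial and has Lipschitz constant $C/\delta$. Hence $|N|\le Ct$ on the part of $B(\mathbf p,\delta)$ where $|p'-p|\le t\delta$. This set has volume at least $ct\delta^3$, so Eq. (A1) forces $t\ge c$.

Near the origin we use $(D+P)\mathbf b=\mathbf p$. Let $B=B(\mathbf p_1,M\delta)$ with $p_1\le p_0$, and take the scalar product with $1_B\mathbf b$. We have:

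- $D|\mathbf b|^2=1-a\Gamma$;
- $\langle1_B\mathbf b,P1_B\mathbf b\rangle\ge0$;
- $|P1_{B^c}\mathbf b|\le C[1+\operatorname{dist}(\mathbf p,\partial B)/\delta]^{-\gamma}$ in $B$.

Equation (A1) and the Cauchy–Schwarz inequality then give

$$
\frac1{|B|}\int_B(1-a\Gamma)\le C(p_0+M\delta)+o_{M\to\infty}(1).
$$

Fix $M$ large and $p_0$ small. For small $\delta$ the right side is below $1/2$, so $\int_Ba\ge c|B|$. Since $w>0$, this gives $\Gamma(\mathbf p_1)\ge c$. Hence $D\ge c$ and $a=\Gamma/D\ge c$ at $\mathbf p_1$, which completes Eq. (8).

### 2. Convergence to the semicircle

Let $g_\eta$ be the solution with $P$ replaced by $1$. It corresponds to $G=m(i\eta-\boldsymbol\sigma\cdot\mathbf p)$ with $m(\zeta)=(\zeta-\sqrt{\zeta^2-4})/2$. Uniformly in $\eta$, it is Hölder continuous with exponent $1/2$, and $|g_\eta|\le\min(1,C/p)$. Its second derivatives are $O(|p-2|^{-3/2})$ for $p\le4$ and $O(p^{-3})$ for $p\ge4$.

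These bounds imply

$$
\int|g_\eta|^2\,|g_\eta(\mathbf p+\mathbf k)+g_\eta(\mathbf p-\mathbf k)-2g_\eta(\mathbf p)|\,d^3p\le C\min\{k^{3/2},\ln(2+k)\}.
$$

To see this, split the integral at $|p-2|=2k$ for small $k$, and at $p=2k+4$ for large $k$. Averaging over $\mathbf k$ with weight $w_\delta$ shows that $\epsilon\equiv\int|g_\eta|^2|(1-P)g_\eta|\to0$. For $\alpha=2$ it gives $\epsilon\le C\delta^{3/2}$.

Inversion obeys

$$
\Big|\frac N{|N|^2}-\frac{\tilde N}{|\tilde N|^2}\Big|=\frac{|N-\tilde N|}{|N||\tilde N|}. \tag{A2}
$$

For $u=g-g_\eta$ this gives $D|u|^2=|g_\eta|^2|Pu-(1-P)g_\eta|^2$, which is integrable because $g,g_\eta\in L^4$. The inequality $E(u)\ge0$ therefore implies

$$
\langle u,P(1-P)u\rangle+\int(1-|g_\eta|^2)|Pu|^2\le C\epsilon . \tag{A3}
$$

Put $S=Pu$ and $\Omega(\mathbf p)=\int w(q)|S(\mathbf p+\delta\mathbf q)-S(\mathbf p)|\,d^3q$. Since $0\le P\le1$, we have $\int\Omega^2\le2\langle S,(1-P)S\rangle\le C\epsilon$. By Eqs. (8) and (A2),

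$$
|g'-g|\le C\min\{1,\ |S'-S|+|\mathbf p'-\mathbf p|^{1/2}\}.
$$

Hence $|Pg-g|\le C\Omega+o(1)$, uniformly in $\mathbf p$.

Take a sequence $\delta_j,\eta_j\to0$ and points $\mathbf p_j\to\mathbf p$. Suppose that $\Omega(\mathbf p_j)\to0$ and, if $p>2$, also $S(\mathbf p_j)\to0$. We claim that $g(\mathbf p_j)\to g_0(\mathbf p)$.

For $p>2$ this follows from $Pg=S+Pg_\eta$. For $p\le2$, any limit point has $a\ge0$ and obeys $(D-1)a=0$, $(D+1)\mathbf b=\mathbf p$, and $D|g|^2=1$. If $a>0$, this is Eq. (7). If $a=0$, then $|\mathbf b|+1/|\mathbf b|=p$, which forces $p=2$ and again gives Eq. (7).

By Eq. (A3), every sequence has a subsequence along which the supposition holds with $\mathbf p_j=\mathbf p$ for almost every $\mathbf p$. This proves convergence in measure.

For $\alpha=2$ the supposition holds whenever $\mathbf p\ne0$. Indeed, $\Omega$ and $|S|$ are radial with Lipschitz constant $C/\delta$. A value bounded away from zero would persist in a shell of thickness of order $\delta$, which contradicts $\epsilon\le C\delta^{3/2}$. This proves Proposition 2. ∎

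### 3. The threshold

Here we use units $v=\xi=1$. Then $P$ is convolution with $w$, and $N=(\eta+\beta Pa,\ \mathbf p-\beta P\mathbf b)$. Equation (5) says that the operator $\beta|g|P|g|$ has norm at most one.

Fix $\beta$. By Eq. (A1), every sequence $\eta\to0$ has a subsequence along which $N\to N_*$ locally uniformly. By Fatou's lemma $|N_*|^{-2}$ is locally integrable, so the radial Lipschitz function $|N_*|$ has no zero at $p>0$. The limit $g_*$ solves the equation at $\eta=0$ and inherits the norm bound. Since $w>0$, there are two cases along the subsequence. Either $a_*\equiv0$ and $\rho_\eta\to0$, or $a_*>0$ everywhere and $\liminf\rho_\eta>0$.

A solution $(0,h\mathbf n)$ obeys $1/h=p-\beta\tilde Ph$, where $\tilde Ph=\mathbf n\cdot P(h\mathbf n)$. The operator $\tilde P$ preserves positivity. To see this, pair $\mathbf p'$ with its mirror image in the plane normal to $\mathbf n$ and use the monotonicity of $w$.

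Suppose that a radial function $\bar h>0$ is locally square integrable, is $O(1/p)$ at infinity, and satisfies

$$
p-\beta\tilde P\bar h\ge1/\bar h,\qquad\|\beta\bar hP\bar h\|<1 . \tag{A4}
$$

Iteration from $h=0$ then increases to a solution $h\le\bar h$. We show that every limit $g_*$ equals this solution.

Put $u=g_*-(0,h\mathbf n)$ and $t=(h|g_*|)^{1/2}$. By Eq. (A2), $\psi\equiv|u|/t=\beta t|Pu|$. This lies in $L^2$ because $t,Pu\in L^4$, and it obeys $0\le\psi\le\beta tPt\,\psi$. The Cauchy–Schwarz inequality gives

$$
\|\beta tPt\|^2\le\|\beta hPh\|\;\big\|\beta|g_*|P|g_*|\big\|<1 .
$$

Hence $\psi=0$.

For small $\beta$, Eq. (A4) holds with $\bar h=2/p$. Indeed, $P(\mathbf n/p)$ is Lipschitz and odd, so $\tilde P(1/p)\le Cp$. Also, $p^{-1}Pp^{-1}$ is bounded, because $1/p\in L^2+L^\infty$ and $w\in L^1\cap L^\infty$.

Next suppose that some limit at $\beta_1$ has the form $(0,\bar h\mathbf n)$. Then $\bar h>0$, since $1/\bar h$ has no zero at $p>0$ and is positive at large $p$. This $\bar h$ satisfies Eq. (A4) for every $\beta<\beta_1$. Let $\beta_c$ be the supremum of such $\beta_1$. It is positive by the preceding paragraph and finite by Eq. (8). This proves Theorem 1. ∎

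## Appendix B: Vertex corrections

### 1. Large momenta

At large $p$, Eq. (8) gives $D/p^2=1+O(1/p)$ and $R=2\mathbf n\mathbf n^T-1+O(1/p)$. Hence $|\mathbf s|\le C/(1+p)+|P\mathbf X_\infty|$, which proves the first bound in Eq. (18). Since $|\mathbf X|\le a/\eta$, we have $\mathbf Z\in L^2$. The equation $DR\mathbf Z=\mathbf s+P\mathbf Z$ then gives $\|\mathbf Z\|_D<\infty$.

Next, $\mathbf X=R^{-1}(\hat{\mathbf x}+P\mathbf X)/D$, and

$$
\frac{\hat{\mathbf x}\cdot R^{-1}\hat{\mathbf x}}D=\frac{\Gamma^2+(2n_x^2-1)K^2}{D^2}=X_{\infty,x}+O\Big(\frac{|P\mathbf b|}{p^3}+\frac1{p^4}\Big).
$$

The error term has a bounded integral because $\|P\mathbf b\|_4\le C$. Moreover, $\int_{p>M}|P\mathbf X|/D\le CM^{-1/2}\|\mathbf X\|_2$. This proves the last bound in Eq. (18).

Finally, Gauss's theorem gives

$$
\int_{p<M}\Big(X_{\infty,x}+\frac{\partial b_x}{\partial p_x}\Big)=\frac{4\pi}3\Big[M^2\,\mathbf n\cdot\mathbf b(M)-\int_0^M\chi\,dp\Big].
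$$

Here $M^2\,\mathbf n\cdot\mathbf b(M)-M\to0$, because $P\mathbf b$ vanishes at infinity. The limit is a constant fixed by $\chi$, which proves the middle relation in Eq. (18).

### 2. Proof of Eq. (17)

Fix a ball $B=\{p<M_0\}\supset\mathbb B$ outside which $D\ge2$. Since $P\le1$,

$$
\|\mathbf Z\|_D^2\le2E(\mathbf Z)+2\int_B|\mathbf Z|^2 .
$$

It suffices to bound the last integral by $C\delta^{-\alpha}Q$. Write $\mathbf Z=a\mathbf f$.

**Case $\alpha<2$.** Here $w_\delta\ge c\delta^\alpha$ for all pairs of points in $B$. Let $\mathbf f_B$ be the mean of $\mathbf f$ over $B$ with weight $a$. Equations (5) and (15) give $\int_Ba|\mathbf f-\mathbf f_B|^2\le C\delta^{-\alpha}Q$. By Proposition 2, $\int_Ba^2K^2\ge c$. Therefore

$$
c|\mathbf f_B|^2\le\int_Ba^2|\mathbf K\times\mathbf f_B|^2\le2\|\mathbf K\times\mathbf Z\|_2^2+C\int_Ba|\mathbf f-\mathbf f_B|^2\le C\delta^{-\alpha}Q .
$$

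Since $a\le C$, the required bound follows.

**Case $\alpha=2$.** The three terms $\mathbf Z_l$ of Eq. (16) have angular momenta $l=0,1,2$, so $E(\mathbf Z)=\sum_lE(\mathbf Z_l)$.

*The components $l=1,2$.* Write $\mathbf Z_l$ as $z(p)$ times an angular factor of unit mean square. The Funk–Hecke formula gives $\langle\mathbf Z_l,P\mathbf Z_l\rangle=\iint w_\delta\,zz'\,\mathcal P_l(\mathbf n\cdot\mathbf n')$. These two Legendre polynomials obey $1-|\mathcal P_l(x)|\ge(1-x^2)/2$. Hence

$$
E(\mathbf Z_l)\ge E(|z|)+\tfrac12T,\qquad T=\iint w_\delta\,|z||z'|\,|\mathbf n\times\mathbf n'|^2 .
$$

For $\mathbf p\in B$ and $\mathbf p'=\mathbf p+\delta\mathbf q$, the condition $|\mathbf n\times\mathbf n'|<t\delta$ implies $|\mathbf n\times\mathbf q|<t(M_0+q)$. The $w$-probability $\mu(t)$ of the latter event tends to zero with $t$. We estimate these pairs by the Cauchy–Schwarz inequality. Pairs with both points outside $B$ contribute at most $\frac12\|z\|_D^2$, and the remaining pairs are controlled by $T$. Thus

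$$
\|z\|_D^2-E(|z|)=\langle|z|,P|z|\rangle\le\frac{2T}{t^2\delta^2}+2\sqrt{\mu(t)}\,\|z\|_2^2+\tfrac12\|z\|_D^2 .
$$

Fixing $t$ small and using $D\ge c$ gives $\|\mathbf Z_l\|_2^2\le C\delta^{-2}Q$ for $l=1,2$.

*The shell $\Sigma=\{p_0/2\le p\le M_0\}$.* Uniform convergence gives $K\ge c$ on $\Sigma$. Equation (15) and the preceding step imply

$$
\tfrac23\int_\Sigma|\mathbf Z_0|^2=\int_\Sigma|\mathbf n\times\mathbf Z_0|^2\le C\delta^{-2}Q .
$$

Hence $\int_\Sigma|\mathbf Z|^2\le C\delta^{-2}Q$.

*The center.* Let $\mathbf h$ be $\mathbf f$ times a smooth cutoff that equals one for $p\le0.6p_0$ and vanishes for $p\ge0.8p_0$. For $1<q<2$, a sequence of $O(1/\delta)$ shifts by $\delta\mathbf q$ moves the support of $\mathbf h$ off itself. The triangle inequality gives $\|\mathbf h\|_2\le C\delta^{-1}\|\mathbf h(\cdot+\delta\mathbf q)-\mathbf h\|_2$. We square this, integrate over $\mathbf q$, and use Eq. (5) with $c\le a\le C$ on $p\le p_0$. The result is

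$$
\|\mathbf h\|_2^2\le C\delta^{-2}E(\mathbf Z)+C\int_\Sigma|\mathbf Z|^2\le C\delta^{-2}Q .
$$

This completes the proof of Eq. (17). ∎

### 3. The limiting form

Put $\mathbf f_\delta=\mathbf Y/a$ and $\Xi_\delta\boldsymbol\phi=(\delta^{-\alpha}w_\delta\,aa')^{1/2}(\boldsymbol\phi'-\boldsymbol\phi)$. Equation (5) gives

$$
\delta^{-\alpha}E(a\boldsymbol\phi,\mathbf Y)=\tfrac12\langle\Xi_\delta\boldsymbol\phi,\Xi_\delta\mathbf f_\delta\rangle+\eta\delta^{-\alpha}\langle\boldsymbol\phi,\mathbf Y\rangle . \tag{B1}
$$

The last term tends to $\lambda\int a_0\boldsymbol\phi\cdot\mathbf f$. If $\lambda>0$, Eq. (19) bounds $a^{1/2}\mathbf f_\delta$ in $L^2$. Its weak limit on $\mathbb B$ is $a_0^{1/2}\mathbf f$, so $\int a_0|\mathbf f|^2<\infty$. Equation (19) also bounds $\Xi_\delta\mathbf f_\delta$ in $L^2$, and we now identify its weak limits.

**Case $\alpha<2$.** The kernel $\delta^{-\alpha}w_\delta(k)$ tends to $\kappa_\alpha k^{-3-\alpha}$ and is bounded by $Ck^{-3-\alpha}$. By dominated convergence, $\Xi_\delta\boldsymbol\phi$ converges strongly to

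$$
\Xi\boldsymbol\phi=\big(\kappa_\alpha|\mathbf p-\mathbf p'|^{-3-\alpha}a_0a_0'\big)^{1/2}(\boldsymbol\phi'-\boldsymbol\phi),
$$

which vanishes outside $\mathbb B\times\mathbb B$. Next,

$$
(aa')^{1/2}\,\Xi_\delta\mathbf f_\delta=(\delta^{-\alpha}w_\delta)^{1/2}(a\mathbf Y'-a'\mathbf Y).
$$

On compact sets away from the diagonal, each term is a boundedly convergent factor times a weakly convergent one. Any weak limit of $\Xi_\delta\mathbf f_\delta$ therefore equals $\Xi\mathbf f$ on $\mathbb B\times\mathbb B$.

**Case $\alpha=2$.** Change variables to $\mathbf p'=\mathbf p+\delta\mathbf q$. Since $\int q^2w<\infty$, the field $\Xi_\delta\boldsymbol\phi$ converges strongly to $w^{1/2}a_0\,\mathbf q\cdot\nabla\boldsymbol\phi$. On compact subsets of $\mathbb B$, Proposition 2 bounds $a$ from below. There $\mathbf f_\delta\to\mathbf f$ weakly, and its difference quotients converge in the sense of distributions. The weak limit of $\Xi_\delta\mathbf f_\delta$ over $\mathbb B$ is thus $w^{1/2}a_0\,\mathbf q\cdot\nabla\mathbf f$. The $\mathbf q$ integration uses $\int q_iq_jw=2\delta_{ij}$.

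In both cases $\mathbf f\in\mathcal H$, and Eq. (B1) tends to $\mathcal E(\boldsymbol\phi,\mathbf f)$.

**Density of test fields.** We approximate any $\mathbf f\in\mathcal H$ in three steps.

1. Replace $\mathbf f$ by $\mathbf f\min(1,M/|\mathbf f|)$, with $M\to\infty$. This does not increase the norm.
2. Cut the bounded field off smoothly inside a radius $r\to0$. The new value of $\mathcal E_\alpha$ is at most $2\mathcal E_\alpha(\mathbf f)+CM^2r^{3-\alpha}$.
3. Replace $\mathbf f(\mathbf p)$ by $\mathbf f(\theta\mathbf p)$, with $\theta\uparrow1$. Since $a_0(p)\le a_0(\theta p)$, the squared norm grows at most by a factor $\theta^{-3}$.

Each step preserves $\mathbf f\parallel\mathbf n$ and gives a bounded sequence in $\mathcal H$ that converges in measure, hence weakly. The resulting field vanishes near the origin and belongs to the unweighted Sobolev space $H^{\alpha/2}$ on a ball larger than $\mathbb B$. Cutting it off outside $\mathbb B$ and mollifying $\mathbf n\cdot\mathbf f$ approximates it by test fields. The weak and strong closures of a subspace coincide, so test fields are dense. ∎
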